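\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}:}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\calclayout

\begin{document}

\title[Rigidity of crests]{Rigidity of crests for Lipschitz solutions of the water wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singular points of the interface for solutions of the free boundary Euler equation whose velocity is Lipschitz in space, with a Lipschitz constant that is integrable in time. Agrawal proved that the crests of Wu's 2D irrotational solutions are rigid. We prove that in any dimension, with arbitrary vorticity and with no regularity of the interface, a crest lying in an acute cone is rigid if and only if the initial velocity has zero derivative at the tip, and we find the optimal order of rigidity. For 2D water waves we treat all angles. Obtuse and reentrant corners cannot occur. If the initial velocity is differentiable at the tip, then a right angle is always rigid, and an acute angle obeys the ODE of C\'ordoba, Enciso and Grubic. No solution in this class survives the blow-up of that ODE.
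\end{abstract}

\maketitle

\section{Introduction}

Consider an ideal incompressible fluid of unit density which occupies an open set $\Omega(t)\subset\R^d$, $d\ge2$, and is surrounded by vacuum. Gravity is a constant vector $\mathbf g$, possibly zero, and there is no surface tension. The velocity $v$ and the pressure $P$ satisfy
\begin{equation}\label{eq:Euler}
\begin{cases}
\ v_t+(v\cdot\nabla)v=\mathbf g-\nabla P,\quad \dv v=0 & \text{in }\Omega(t)\\
\ P=0 & \text{on }\partial\Omega(t)\\
\ \partial\Omega(t)\text{ is transported by }v.
\end{cases}
\end{equation}
Our subject is the motion near a point where the interface $\partial\Omega(t)$ is singular. The arguments are local, so nothing is assumed about the bottom or about infinity.

The oldest example of such a point is the $2\pi/3$ crest of the extreme Stokes wave \cite{AFT82}, where the velocity is not Lipschitz. The Sobolev theory of the Cauchy problem, from Wu \cite{Wu97,Wu99} to Ifrim, Pineau, Tataru and Taylor \cite{IPTT}, excludes corners. For 2D irrotational flows, Kinsey and Wu \cite{KW18} and Wu \cite{Wu19} built a theory around a weighted energy of the Riemann map, which is finite for acute crests and for cusps. Agrawal \cite{Ag20} proved that the singularities of these solutions are rigid: the tip is a particle in free fall, $\nabla v$ vanishes there, and the crest neither opens nor turns. He later obtained rigidity for an improved energy, including bounded domains without gravity \cite{Ag23}. C\'ordoba, Enciso and Grubic \cite{CEG1,CEG2} constructed solutions in other weighted Sobolev spaces whose acute corners are not rigid. In \cite{CEG2} they derived an ODE for the corner, and deduced that for some data either their norm blows up in finite time or the interface intersects itself.

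Each of these results concerns 2D irrotational solutions in one high order space, and the space restricts both the angle and the velocity at the tip. We ask what the equation itself forces. We assume only the scale invariant condition $\int_0^T\|v(t)\|_{\mathrm{Lip}}\,dt<\infty$, and prove the following.
\begin{enumerate}
\item In any dimension, and with vorticity, a crest contained in an acute cone is rigid if and only if the initial velocity has zero derivative at the tip. The interface may be arbitrarily rough. For a corner of angle $\theta$ the optimal order of rigidity is $r^{\pi/\theta-1}$.
\item Near a cusp all particles are in free fall to first order.
\item If the crest is tangent to an acute quadratic cone and the Taylor sign is correct at the tip, then the flow is tangent to an explicit affine flow.
\item For irrotational flow, every singular point of the interface starts in free fall, and the fluid contains no obtuse cone with vertex there. In particular a 2D corner of angle $\theta>\pi/2$, $\theta\ne\pi$, admits no nontrivial solution in this class for any positive time.
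\item For 2D irrotational flow, a right angle is rigid whenever the initial velocity is differentiable at the tip. An acute angle obeys the ODE of \cite{CEG2}, and no solution in this class continues beyond the blow-up time of the ODE.
\end{enumerate}
These are statements about all solutions in the class, and we prove no new existence theorem. For Wu's solutions, \cite{Ag20} also gives the continuity of $\nabla v$ and $\nabla P$ up to the boundary, and it treats singular points which satisfy no cone condition. Those conclusions use the finiteness of Wu's energy and are not claimed here.

We use neither the Riemann map nor smooth approximations. The main tool is an $L^2$ energy estimate with a weight concentrated at the tip. The pressure is handled by Agmon's weighted identity \cite{Agm82} and the Hardy inequality of the cone. For (3) we localize a relative energy whose potential part is in the spirit of the distance functional of \cite{IPTT}. The affine flows go back to Dirichlet, and their critical angles were found by Longuet-Higgins \cite{LH72,LH83}. Statements (4) and (5) exploit the sign of the pressure.

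In \S\ref{sec:prelim} we define the class of solutions and explain why the right angle is the threshold. The theorems are stated in \S\ref{sec:results} and proved in \S\ref{sec:proofs}, and \S\ref{sec:examples} contains examples.

\section{Notation and preliminaries}\label{sec:prelim}

We write $B(a,r)$ for a ball, $B_r=B(0,r)$, and a dot for the time derivative at a fixed particle. Let $0\in\partial\Omega(0)$, fix $R>0$, and put $U=\Omega(0)\cap B_R$ and $\Gamma=\partial U\cap B_R$. The particle with label $0$ is called the tip. For a function $f$ on $U$ let
\[
[f]_r=r^{-d/2}\|f\|_{L^2(U\cap B_r)}.
\]

\begin{dfn}\label{def:sol}
A \emph{Lipschitz solution} on $[0,T]$ is a pair $(X,p)$ with these properties.
\begin{enumerate}
\item $X\in C^1([0,T];C(\overline U;\R^d))$, $X(a,0)=a$, and there is an integrable function $L:[0,T]\to[1,\infty]$ with $L(0)<\infty$ such that
\[
|\dot X(a,t)-\dot X(a',t)|\le L(t)\,|X(a,t)-X(a',t)|\qquad\text{whenever }L(t)<\infty.
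\]
Thus $X(\cdot,t)$ is a bi-Lipschitz map of $U$ onto an open set $U(t)$. We put $v=\dot X\circ X^{-1}$ and $v_0=v(\cdot,0)$, and we call a time $t$ \emph{good} if $L(t)<\infty$.
\item $X(\cdot,t)$ preserves measure, and $\dv v=0$.
\item $p\in L^1(0,T;H^1(U)\cap C(\overline U))$, $p=0$ on $\Gamma$, and with $P=p\circ X^{-1}$ we have $\ddot X=\mathbf g-(\nabla P)\circ X$ in $L^1(0,T;L^2(U))$.
\end{enumerate}
It is a \emph{water wave} if in addition $v$ is irrotational and $P(\cdot,t)>0$ in $U(t)$ for a.e.\ $t$.
\end{dfn}

For irrotational flow $-\Delta P=|\nabla v|^2$. Hence $P>0$ is automatic in deep water with gravity, and also for a bounded drop whose velocity is not constant.

Replacing $X$ by $X-tv_0(0)-\frac12t^2\mathbf g$, \emph{we assume from now on that $\mathbf g=0$ and $v_0(0)=0$}. Free fall of the tip then reads $X(0,t)=0$. We say that the crest is \emph{rigid} on $[0,\tau]$ if
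\[
X(a,t)=a+o(|a|)\quad\text{as }a\to0,\text{ uniformly for }0\le t\le\tau.
\]
In the original frame this says that the tip has acceleration $\mathbf g$ and that the flow is a translation to first order there. In particular all tangent directions at the tip are constant in time.

Let $\ep(s,t)=\exp|\int_s^tL|-1$ and $\ep(t)=\ep(0,t)$. By Gronwall's inequality
\begin{equation}\label{eq:near}
\mathrm{Lip}\big(X(\cdot,t)\circ X(\cdot,s)^{-1}-\mathrm{id}\big)\le\ep(s,t).
\end{equation}
If $\ep(s,t)<1$, Kirszbraun's theorem extends the flow from time $s$ to time $t$ to a homeomorphism of $\R^d$ obeying the same bound. After relabeling and decreasing $R$, a solution can be restarted at any good time.

If $\phi$ is Lipschitz with compact support in $B_R$, then $\phi p\in H^1_0(U)$, and therefore
\begin{equation}\label{eq:mom}
\int_U\phi\,\big(\dot X(t)-\dot X(s)\big)\,da=\int_s^t\!\!\int_U p\,(\nabla X)^{-T}\nabla\phi\,da\,dt'.
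\end{equation}
Taking the divergence of the equation gives, for a.e.\ $t$ and every constant vector $\xi$,
\begin{equation}\label{eq:press}
-\Delta P=\dv\big((v-\xi)\cdot\nabla v\big)\quad\text{weakly in }U(t).
\end{equation}

\head{Cones}

All cones are open and have vertex $0$. If $\mu$ is the first Dirichlet eigenvalue of $K\cap\mathbb S^{d-1}$, define $\lambda=\lambda(K)\ge0$ by $\lambda(\lambda+d-2)=\mu$. For a connected Lipschitz cone, this is the degree of the positive homogeneous harmonic function $h_K$ which vanishes on $\partial K$. A planar sector of angle $\theta$ has $\lambda=\pi/\theta$. Accordingly we call $K$ \emph{acute} if $\lambda(K)>2$ and \emph{obtuse} if $\lambda(K)<2$. Adding the radial Hardy inequality to the eigenvalue inequality on spheres gives
\begin{equation}\label{eq:hardy}
\big(\lambda(K)+\tfrac d2-1\big)\,\big\|u/|x|\big\|_{L^2}\le\|\nabla u\|_{L^2}\qquad\text{for }u\in H^1_0(K).
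\end{equation}

Let $K_\eta=\{x:\dist(x,K^c)>\eta|x|\}$. The outer and inner exponents of $U$ at $0$ are
\begin{align*}
\lambda_-&=\sup\{\lambda(K): U\cap B_r\subset K_\eta\text{ for some }r,\eta>0\},\\
\lambda_+&=\inf\{\lambda(K): K\cap B_r\subset U\text{ for some }r>0\}.
\end{align*}
We say that $K$ is \emph{tangent} to $U$ if $\dist(a,\partial K)=o(|a|)$ as $a\to0$ in the symmetric difference $U\triangle K$. If such a $K$ is convex, then $\lambda_-=\lambda_+=\lambda(K)$. For $d=2$, a \emph{corner} of angle $\theta\in(0,2\pi]$ is a point with a tangent sector of that angle. We call $0$ a \emph{cusp} if $|U\cap B_r|=o(r^d)$. We call it \emph{regular} if, for each $\eta>0$, the set $U$ coincides near $0$ with the region above an $\eta$-Lipschitz graph in some orthonormal coordinates. Otherwise it is \emph{singular}.

We will use three elementary facts. Let $0<\eta<1$.
\begin{enumerate}
\item[(a)] If $\ep(t)\le\eta/2$ and $U\cap B_r\subset K_\eta$, then $X(U\cap B_r,t)\subset X(0,t)+K$.
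\item[(b)] If $\ep(t)\le\eta/2$ and $K\cap B_r\subset U$, then $X(0,t)+(K_\eta\cap B_{r/2})\subset U(t)$.
\item[(c)] If a convex cone $K$ is tangent to $U$ and $X(a,t)=Aa+o(|a|)$, then $AK$ is tangent to $U(t)$.
\end{enumerate}
The first two follow from \eqref{eq:near}, and they hold between any two times. For (c), note that for small $r$ the connected set $(AK)_\eta\cap B_r$ meets $U(t)$ and misses $\partial U(t)$.

\head{Affine flows}

Let $Q$ be a symmetric matrix with one positive and $d-1$ negative eigenvalues. A component $K$ of $\{a\cdot Qa>0\}$ is called a \emph{quadratic cone}. Every planar sector of angle less than $\pi$ is one. Integrating $\Delta(a\cdot Qa)=2\tr Q$ against $h_K$ on $K\cap\mathbb S^{d-1}$ shows that $K$ is acute exactly when $\tr Q<0$. Given a trace free matrix $M_0$, consider the ODE
\begin{equation}\label{eq:affine}
\begin{gathered}
\ddot A=-\varpi A^{-T}Q,\qquad A(0)=I,\quad\dot A(0)=M_0,\\
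\text{where}\quad M=\dot AA^{-1},\quad H=A^{-T}QA^{-1},\quad\varpi=-\tr(M^2)/\tr H.
\end{gathered}
\end{equation}
Then $\dot M+M^2=-\varpi H$ and $\tr M=0$. Hence $V=Mx$ and $\Pi=\frac12\varpi\,x\cdot Hx$ solve \eqref{eq:Euler} in $K(t)=A(t)K$. If $M_0$ is symmetric and nonzero, so is $M(t)$, and then $\varpi>0$ as long as $K(t)$ is acute.

\head{Heuristics}

Near the vertex of a cone, the pressure is the sum of a part created locally, of size $|v|^2$, and a harmonic part created by the distant fluid, of size $r^\lambda$. To deform the cone one needs a pressure of size $r^2$. If $\lambda>2$ the distant fluid is too weak to do so, and the crest should evolve on its own. If $\lambda<2$ the distant fluid creates a velocity gradient of size $r^{\lambda-2}$, which is unbounded. If $\lambda=2$ every dyadic scale contributes to the coefficient of $r^2$. For a water wave these contributions are all positive, so a nonzero velocity gradient at the tip cannot persist. None of this is used in the proofs.

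\section{Main results}\label{sec:results}

The first theorem allows vorticity, any $d\ge2$, and an arbitrary open set $U$.

\begin{thm}\label{thm:rigid}
Let $(X,p)$ be a Lipschitz solution on $[0,T]$.
\begin{enumerate}
\item Suppose that $\lambda_->2$. If $v_0(a)=o(|a|)$, then the crest is rigid on $[0,T]$, and $v(x,t)=o(|x|)$ at every good time. Conversely, if the crest is rigid on some $[0,\tau]$ with $\tau>0$, then $v_0(a)=o(|a|)$.
\item If $1<\gamma<\lambda_--1$ and $v_0(a)=O(|a|^\gamma)$, then $\sup_{t\le T}[\dot X(t)]_r=O(r^\gamma)$.
\item If $0$ is a cusp, then $X(a,t)=a+tv_0(a)+o(|a|)$ uniformly on $[0,T]$, whatever $v_0$ is.
\end{enumerate}
\end{thm}

For water waves no geometric assumption is needed to obtain free fall, and the exponents above are optimal.

\begin{thm}\label{thm:obtuse}
Let $(X,p)$ be a water wave and let $0$ be singular. Then $\lambda_+\ge2$. Moreover, for all small $t>0$ we have $X(0,t)=0$, and the bound $[\dot X(t)-v_0]_r=O(r^\gamma)$ fails for every $\gamma>\lambda_+-1$.
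\end{thm}

Next we describe crests which are not rigid. Vorticity is again allowed.

\begin{thm}\label{thm:affine}
Let $(X,p)$ be a Lipschitz solution on $[0,T]$. Suppose that an acute quadratic cone is tangent to $U$ and that $v_0(a)=M_0a+o(|a|)$. Let $A$ solve \eqref{eq:affine} on $[0,T']\subset[0,T]$, with $\tr H<0$, and with either $\varpi>0$ or $\varpi\equiv0$. Then $X(a,t)=A(t)a+o(|a|)$ uniformly on $[0,T']$, and $v(x,t)=M(t)x+o(|x|)$ at good times $t\le T'$.
\end{thm}

When $d=2$ the product $\tr(M^2)\tr H$ is conserved, so the condition on $\varpi$ is simply $\tr(M_0^2)\ge0$. This is the Taylor sign condition at the tip. We do not treat the opposite sign.

The last theorem, together with Theorem \ref{thm:rigid}(3), covers the whole range of angles in the plane. We identify $\R^2$ with $\mathbb C$, so that $\bar v$ is holomorphic.

\begin{thm}\label{thm:plane}
Let $(X,p)$ be a 2D water wave on $[0,T]$ with an initial corner of angle $\theta_0\ne\pi$. Then $\theta_0\le\pi/2$. Rotate so that the sides have arguments $\alpha_\pm(0)=\pm\theta_0/2$, and suppose that $v_0$ is differentiable at the tip, say $\overline{v_0(a)}=b_0a+o(|a|)$.
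\begin{enumerate}
\item If $\theta_0=\pi/2$, then the crest is rigid on $[0,T]$, and $b_0$ is real and nonnegative. No such solution exists if the sides are $C^{1,\beta}$ arcs and $v_0(a)=O(|a|^{1+\beta})$ for some $\beta\in(0,1)$.
\item If $\theta_0<\pi/2$, let $[0,T_*)$ be the maximal interval on which the solution of
\begin{equation}\label{eq:ode}
\dot b=-\frac{|b|^2e^{-i(\alpha_++\alpha_-)}}{\cos\theta},\qquad\dot\alpha_\pm=-\Imag(be^{2i\alpha_\pm}),\qquad b(0)=b_0,
\end{equation}
has $\theta:=\alpha_+-\alpha_-<\pi/2$. Then $T\le T_*$. For $t\in[0,T]$ with $t<T_*$, the set $U(t)$ has a corner at $X(0,t)=0$ whose sides have arguments $\alpha_\pm(t)$, and $\bar v=b(t)z+o(|z|)$ if $t$ is good. If $T_*<\infty$, which is the case when $b_0<0$, then $L(t)\ge c(T_*-t)^{-1/3}$ for some $c>0$.
\end{enumerate}
\end{thm}

System \eqref{eq:ode} is the one derived in \cite{CEG2} for solutions in weighted Sobolev spaces. Rigid right angles do exist, see \S\ref{sec:examples}. We do not know whether $b_0>0$ occurs in (1).

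\section{Proofs}\label{sec:proofs}

Fix a smooth function $0\le\zeta\le1$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $\kappa>0$ and $0<2\rho\le\sigma$ we use the weights
\[
\phi(a)=\phi_{a_0,\rho,\sigma}(a)=(|a-a_0|+\rho)^{-\kappa}\,\zeta\big((a-a_0)/\sigma\big).
\]
They satisfy $\phi\ge(2\rho)^{-\kappa}$ on $B(a_0,\rho)$, and
\begin{equation}\label{eq:weight}
|\nabla\phi|\le\frac{\kappa\phi}{|a-a_0|+\rho}+C\sigma^{-\kappa-1}1_{B(a_0,\sigma)}.
\end{equation}

\begin{lem}\label{lem:energy}
Let $\phi\ge0$ be Lipschitz with compact support in $B_R$, and write $\phi$ also for $\phi\circ X^{-1}$. Suppose that for a.e.\ $t\in[s,s']$, with norms in $L^2(U(t))$,
\begin{equation}\label{eq:hyp}
\|P\nabla\phi\|\le\vartheta\|\nabla(\phi P)\|+h(t),\qquad\text{where }0\le\vartheta<1.
\end{equation}
Let $\xi\in\R^d$ and $E(t)=\|\phi(v-\xi)\|$. Then on $[s,s']$, with $C$ depending only on $\vartheta$ and $\int_0^TL$,
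\[
\|\nabla(\phi P)\|\le C(LE+h)\quad\text{a.e.},\qquad E(t)\le C\Big(E(s)+\int_s^th\Big).
\]
\end{lem}

\begin{proof}
Test \eqref{eq:press} with $\phi^2P$. Since $\nabla P\cdot\nabla(\phi^2P)=|\nabla(\phi P)|^2-|P\nabla\phi|^2$, we get
\[
\|\nabla(\phi P)\|^2-\|P\nabla\phi\|^2\le LE\,\big(\|\nabla(\phi P)\|+\|P\nabla\phi\|\big).
\]
Thus $\|\nabla(\phi P)\|\le\|P\nabla\phi\|+LE$, and \eqref{eq:hyp} gives the first bound. The weight is transported and $\dv v=0$, so
\[
\frac12\frac{d}{dt}E^2=-\int\phi^2(v-\xi)\cdot\nabla P=2\int P\phi\,(v-\xi)\cdot\nabla\phi\le CE(LE+h).
\]
Gronwall's inequality gives the second bound.
\end{proof}

We first verify \eqref{eq:hyp} in an acute cone. Put $k(t)=L(t)+\|p(t)\|_{L^2(U)}$, which is integrable.

\begin{lem}\label{lem:acute}
Let $\gamma\ge1$, and suppose that the outer exponent of $U(t_0)$ at $X(0,t_0)$ exceeds $\gamma+1$. There is an interval $I$, which is a neighborhood of $t_0$ in $[0,T]$, with the following property. If $s\in I$ and $[\dot X(s)]_r=O(r^\gamma)$ as $r\to0$, then uniformly for $t\in I$, $t\ge s$,
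\[
[\dot X(t)]_r=O(r^\gamma),\qquad r^{-1}[p(t)]_r+[\nabla p(t)]_r\le k(t)\,O(r^\gamma)\quad\text{(for a.e.\ $t$)}.
\]
The same holds with $o$ in place of $O$ throughout.
\end{lem}

\begin{proof}
The statement is unaffected by a bi-Lipschitz change of labels. So we label particles by their position at time $t_0$ relative to the tip. Choose $K,\eta,\sigma,\kappa$ with $U\cap B_\sigma\subset K_\eta$ and
\[
\gamma+\tfrac d2<\kappa<\kappa_0:=\lambda(K)+\tfrac d2-1.
\]
Choose $\ep\le\eta/2$ with $\vartheta=(1+\ep)^2\kappa/\kappa_0<1$, and choose $I$ so that $\ep(t_0,t)\le\ep$ on $I$. Let $\phi=\phi_{0,r,\sigma}$. By (a) we have $\phi P\in H^1_0(X(0,t)+K)$, and by \eqref{eq:near} and \eqref{eq:weight}
\[
|\nabla_x\phi|\le(1+\ep)^2\frac{\kappa\phi}{|x-X(0,t)|}+C.
\]
Hence \eqref{eq:hardy} gives \eqref{eq:hyp} with $h=C\|p\|_{L^2(U)}$, uniformly in $r$.

Take $\xi=0$. Summing over dyadic shells gives $E(s)=O(r^{\gamma+d/2-\kappa})$, and likewise with $o$. The exponent is negative, so $\int h$ is of lower order, and Lemma \ref{lem:energy} gives the same bound for $E(t)$. By \eqref{eq:hardy} and \eqref{eq:hyp}, both $\|\phi P/|x-X(0,t)|\|$ and $\|\phi\nabla P\|$ are at most $C(LE+h)$. Now restrict to $B_r$, where $\phi\ge(2r)^{-\kappa}$.
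\end{proof}

Mean square bounds do not see the thin parts of $U$. For those we need a second Hardy inequality.

\begin{lem}\label{lem:thin}
Let $O$ be open with $|O\cap B(a_0,s)|\le\beta s^d$ for all $s\ge\rho$, where $\beta$ is small in terms of $d$. Then
\[
\big\|u/(|a-a_0|+\rho)\big\|_{L^2}\le C_d\,\beta^{1/d}\|\nabla u\|_{L^2}\qquad\text{for }u\in H^1_0(O).
\]
\end{lem}

\begin{proof}
Let $S$ be $B(a_0,\rho)$ or one of the dyadic shells surrounding it. The function $u$ vanishes on at least half of $S$. The Sobolev--Poincar\'e and H\"older inequalities give
\[
\|u\|_{L^2(S)}\le C\|\nabla u\|_{L^{2d/(d+2)}(S)}\le C|O\cap S|^{1/d}\|\nabla u\|_{L^2(S)}.
\]
Divide by the radius of $S$, square, and sum.
\end{proof}

\begin{lem}\label{lem:ballistic}
Let $a_0\in U$, $r=|a_0|<R/4$ and $0<\delta<1$. There is $0<\rho\le\delta r$ such that, with $D=U\cap B(a_0,\rho)$ and for all $t$,
\begin{equation}\label{eq:avg}
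\frac1{|D|}\int_D|\dot X(a,t)-v_0(a_0)|\,da\le C\delta r+C\delta^{-1-d/2}\,r^{-1}\int_0^t[p]_{3r}\,dt'.
\end{equation}
Here $C$ is independent of $a_0$, $\delta$ and $t$. In particular, if $\int_0^\tau[p]_r\,dt=o(r^2)$, then $\dot X(a,t)=v_0(a)+o(|a|)$ at all good times $t\le\tau$.
\end{lem}

\begin{proof}
Let $\kappa=2+d/2$, and let $\beta$ be small in terms of $d$ and $\int_0^TL$. Let $\rho$ be the largest $s\le\delta r$ with $|U\cap B(a_0,s)|\ge\beta s^d$. It is positive because $U$ is open. Put $\sigma=\max(\delta r,2\rho)$ and $\phi=\phi_{a_0,\rho,\sigma}$. We claim that \eqref{eq:hyp} holds with
\[
\vartheta=\tfrac12,\qquad h=C\sigma^{-\kappa-1}\|p\|_{L^2(U\cap B_{3r})}.
\]
If $\sigma=2\rho$ this is clear, since $|\nabla\phi|\le C\sigma^{-\kappa-1}$. Otherwise $O=U\cap B(a_0,\sigma)$ satisfies the hypothesis of Lemma \ref{lem:thin}. The claim then follows from \eqref{eq:weight}, because gradients in $a$ and in $x$ are comparable.

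Take $\xi=v_0(a_0)$. As $v_0$ is Lipschitz, $E(0)\le C/\rho$. As $|D|\ge\beta\rho^d$, the left side of \eqref{eq:avg} is at most $C\rho^2E(t)$. So Lemma \ref{lem:energy} proves \eqref{eq:avg}. At a good time, $\dot X(\cdot,t)$ differs on $D$ from $\dot X(a_0,t)$ by at most $CL(t)\delta r$. Dividing by $r$, and letting $a_0\to0$ and then $\delta\to0$, gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\leavevmode

\step1 Suppose that $\lambda_->2$ and $v_0(a)=o(|a|)$. Let $\Tc$ be the set of $\tau$ such that $\dot X(a,t)=o(|a|)$ at all good times $t\le\tau$. It contains $0$. Let $t_0=\sup\Tc$. Before time $t_0$ we have $|\dot X(a,t)|\le CL(t)|a|$, so by dominated convergence the crest is rigid on $[0,t_0]$. In particular the outer exponent of $U(t_0)$ at $0$ is at least $\lambda_-$.

Take $I$ from Lemma \ref{lem:acute} with $\gamma=1$, and take a good time $s\in I\cap\Tc$. The lemma gives $[p(t)]_r\le k(t)\,o(r^2)$ for $t\ge s$ in $I$. Lemma \ref{lem:ballistic}, started at time $s$, shows that $I\subset\Tc$. Hence $\Tc=[0,T]$, and the crest is rigid on $[0,T]$.

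The outer exponent is now at least $\lambda_-$ at all times. Covering $[0,T]$ by finitely many intervals from Lemma \ref{lem:acute} proves (2).

\step2 Conversely, suppose that $\lambda_->2$ and that the crest is rigid on $[0,\tau]$. Since $v_0=O(|a|)$, Lemma \ref{lem:acute} gives $[p(t)]_r\le Ck(t)r^2$ for small $t$. Integrate \eqref{eq:avg} over $[0,t]$ and divide by $tr$. The average of $X(a,t)-a$ over $D$ is $o(r)$, and so
\[
\limsup_{a_0\to0}\frac{|v_0(a_0)|}{|a_0|}\le C\delta+C\delta^{-1-d/2}\int_0^tk.
\]
Letting $t\to0$ and then $\delta\to0$ completes the proof of (1).

\step3 Let $0$ be a cusp and let $\beta$ be small. Choose $\sigma$ so that $|U\cap B_s|\le\beta s^d$ for $s\le\sigma$, and take $\phi=\phi_{0,r,\sigma}$ with $\kappa=2+d/2$. By Lemma \ref{lem:thin}, \eqref{eq:hyp} holds on $[0,T]$ with $\vartheta=\frac12$ and $h=C_\sigma\|p\|_{L^2(U)}$. With $\xi=0$ we have $E(0)\le C/r$. Lemmas \ref{lem:thin} and \ref{lem:energy} give
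\[
r^{-3}\int_0^T[p]_r\,dt\le C\beta^{1/d}\int_0^T\|\nabla(\phi P)\|\,dt\le C\beta^{1/d}(r^{-1}+C_\sigma).
\]
Since $\beta$ is arbitrary, $\int_0^T[p]_r\,dt=o(r^2)$. Lemma \ref{lem:ballistic} and dominated convergence prove (3).
\end{proof}

We now bring in the sign of the pressure.

\begin{lem}\label{lem:sign}
Let $(X,p)$ be a water wave, and let $\ep=\ep(\tau)$ be small in terms of $d$.
\begin{enumerate}
\item Either $X(0,t)=0$ on $[0,\tau]$, or $U$ coincides near $0$ with the region above a $4\ep$-Lipschitz graph.
\item For $0\le s<t\le\tau$ and $r<R$,
\[
r^{-d}\int_s^t\!\!\int_{U\cap B_r}p\le C_d\,r\sum_{l\ge0}(3/4)^l\,[\dot X(t)-\dot X(s)]_{2^{-l}r}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=\int_0^tp\,dt'$, extended by zero to $B_R$. It lies in $H^1_{loc}(B_R)$, it is continuous, and $\{q>0\}=U$. Integrating $\nabla p=-(\nabla X)^T\ddot X$ by parts in time gives Weber's formula
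\[
\nabla q=v_0-(\nabla X)^T\dot X(t)+\int_0^t(\nabla\dot X)^T\dot X\,dt'\qquad\text{a.e.\ in }U.
\]
Here $|\nabla X-I|\le\ep$ and $\int_0^t|\nabla\dot X|\le\ep$. In particular $q$ is Lipschitz.

Suppose that $\dot X(0,\cdot)$ is not identically zero on $[0,\tau]$. Choose $t$ where its modulus is largest, and put $\xi=-\dot X(0,t)$. Since $\dot X$ is uniformly continuous, $|\nabla q-\xi|\le3\ep|\xi|$ a.e.\ in $U$ near $0$. Also $\nabla q=0$ a.e.\ outside $U$. So near $0$ the function $q$ is nondecreasing in every unit direction $e$ with $e\cdot\xi\ge3\ep|\xi|$. As $U=\{q>0\}$ and $0\in\partial U$, this proves (1).

Denote the left side in (2) by $\bar q(r)$. The vector field
\[
\Phi(a)=\frac ad\Big(\max(|a|,r/2)^{-d}-r^{-d}\Big)_+
\]
has divergence $(r/2)^{-d}1_{B_{r/2}}-r^{-d}1_{B_r}$, and it satisfies $|\Phi|+r|\nabla\Phi|\le Cr^{1-d}$. Take the $i$-th component of \eqref{eq:mom} with $\phi=\Phi_i$, and sum over $i$. Since $p\ge0$, we obtain
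\[
\bar q(r)\le\bar q(r/2)+C\ep\,\bar q(r)+Cr[\dot X(t)-\dot X(s)]_r.
\]
If $C\ep\le\frac13$, then $\bar q(r)\le\frac32\bar q(r/2)+Cr[\dot X(t)-\dot X(s)]_r$. We iterate this. The remainder $(3/2)^l\bar q(2^{-l}r)$ tends to zero, because $q$ is Lipschitz and $q(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obtuse}]
Since $0$ is singular, Lemma \ref{lem:sign}(1) gives $X(0,t)=0$ on a short interval $[0,\tau]$. Suppose that $[\dot X(t)-v_0]_r=O(r^\gamma)$ for some $t\in(0,\tau]$ and $\gamma>0$. Lemma \ref{lem:sign}(2) gives
\[
\int_0^t\!\!\int_{U\cap B_r}p=O(r^{d+\gamma+1}).
\]
Let $\lambda>\lambda_+$. Choose a cone $K$ which lies in $U$ near $0$ and has $\lambda(K)<\lambda$. Then choose a cone $K'$ with $\lambda(K')<\lambda$, whose cross section is smooth, connected and compactly contained in that of $K$. By (b), a fixed truncation of $\overline{K'}\setminus\{0\}$ lies in $U(t')$ for all small $t'$. For a.e.\ such $t'$ the function $P$ is positive and superharmonic there, so $P\ge c(t')h_{K'}$ with $c(t')>0$ by the minimum principle. Hence the integral above is at least $cr^{d+\lambda}$, and $\gamma+1\le\lambda$.

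We conclude that $\gamma\le\lambda_+-1$. At a good time we may take $\gamma=1$, which gives $\lambda_+\ge2$.
\end{proof}

In the next proof we use the following consequence of Dahlberg's theorem \cite{Da79}. If $D$ is a bounded Lipschitz domain and $u\in C(\overline D)$ is harmonic, then $\|u\|_{L^2(D)}\le C\|u\|_{L^2(\partial D)}$, where $C$ depends only on the size and the Lipschitz character of $D$.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
\leavevmode

\step1 Let $\Tc$ be the set of $\tau\le T'$ such that $\dot X(a,t)=\dot A(t)a+o(|a|)$ at all good times $t\le\tau$, and let $t_0=\sup\Tc$. By dominated convergence $X(a,t)=A(t)a+o(|a|)$ uniformly on $[0,t_0]$. By (c), $K(t)$ is tangent to $U(t)$ for these $t$. It suffices to show that $\Tc$ contains a neighborhood $I$ of $t_0$ in $[0,T']$.

Fix an acute cone $K'$ with smooth connected cross section, slightly larger than $K(t_0)$. Take $I$ as in Lemma \ref{lem:acute} with $\gamma=1$, and shrink it so that the following hold for $t\in I$ and some $\eta>0$: the number $\ep(t_0,t)$ is small, $K(t)$ is close to $K(t_0)$, $K'$ is disjoint from $-K(t)$, and $U(t)\subset X(0,t)+K'_\eta$ near the tip. Fix a good time $s\in I\cap\Tc$. From now on $t\in I$ and $t\ge s$. We have
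\begin{equation}\label{eq:dom}
[\dot X(t)]_r\le Cr,\qquad[p(t)]_r+r[\nabla p(t)]_r\le Ck(t)r^2.
\end{equation}
Since $U$ has positive density at $0$, the first bound forces $\dot X(0,t)=0$. So $X(0,t)=0$.

\step2 Let $w=v-V$ and $\zeta_r(x)=\zeta(x/r)$, and define
\[
E_r(t)=\frac12\int_{U(t)}\zeta_r|w|^2+\int\zeta_r\,(1_{K(t)}-1_{U(t)})\,\Pi.
\]
We have $\Pi\ge0$ on $\pm K(t)$ and $\Pi\le0$ elsewhere. Hence for small $r$ the last term equals $\int_{U(t)\triangle K(t)}\zeta_r|\Pi|$. Put $\chi=\dot\varpi/\varpi$, or $\chi=0$ if $\varpi\equiv0$. On all of $\R^d$ we have $V_t+V\cdot\nabla V=-\nabla\Pi$ and $\Pi_t+V\cdot\nabla\Pi=\chi\Pi$. Therefore
\[
(\partial_t+v\cdot\nabla)\big(\tfrac12|w|^2-\Pi\big)=-w\cdot\nabla P-w\cdot Mw-\chi\Pi.
\]
Integrating the pressure term by parts, we find
\begin{align*}
\frac{dE_r}{dt}={}&\int_{U(t)}\Big(\tfrac12|w|^2\,v\cdot\nabla\zeta_r-\zeta_r\,w\cdot Mw+(P-\Pi)\,w\cdot\nabla\zeta_r\Big)\\
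&+\int(1_{K(t)}-1_{U(t)})\,\Pi\,(V\cdot\nabla\zeta_r+\chi\zeta_r).
\end{align*}
Since $|v|\le L|x|$, it follows that
\begin{equation}\label{eq:rel}
\Big|\frac{dE_r}{dt}\Big|\le CLE_{2r}+Cr^{-1}\|P-\Pi\|_{L^2(U(t)\cap B_r)}E_{2r}^{1/2}.
\end{equation}
Let $\Ec(t)=\limsup_{r\to0}r^{-d-2}E_r(t)$. It is bounded by \eqref{eq:dom}, and $\Ec(s)=0$. In Steps 3 and 4 we prove that for a.e.\ $t$
\begin{equation}\label{eq:ell}
\limsup_{r\to0}r^{-2-d/2}\|P-\Pi\|_{L^2(U(t)\cap B_r)}\le C\Lambda,\qquad\text{where }\Lambda=L(t)\Ec(t)^{1/2}.
\end{equation}

Assume this for now. By \eqref{eq:dom}, the right side of \eqref{eq:rel} is at most $Ck(t)r^{d+2}$. So Fatou's lemma gives $\Ec(t)\le C\int_s^tL\Ec$, and hence $\Ec=0$. At a good time $w$ is Lipschitz. Moreover, for each $\delta>0$ we have $|U\cap B(a,\delta|a|)|\ge c_\delta|a|^d$ for all $a\in U$ near $0$. Thus $\Ec(t)=0$ implies $w=o(|x|)$. Solving $\dot X=MX+w\circ X$ from time $s$, and using dominated convergence, we obtain $I\subset\Tc$.

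\step3 Fix $t$ and a sequence $r_j\to0$ which realizes the upper limit in \eqref{eq:ell}. Extend the flow from time $t_0$ to time $t$ to $\R^d$ as after \eqref{eq:near}. Along a subsequence, its rescalings by $r_j$ converge locally uniformly to a homeomorphism $\Xi$ with $\mathrm{Lip}(\Xi-\mathrm{id})\le\ep(t_0,t)$. Put $O=\Xi(K(t_0))\subset\overline{K'_\eta}$. For large $j$, a compact subset of $O$ lies in $U(t)/r_j$, and a compact set disjoint from $\overline O$ lies outside it.

As $K(t_0)$ is convex and $I$ is small, both $O$ and $K(t)$ are stable under adding the vectors of a fixed circular cone. Take the axis of this cone to be vertical. Then both sets are regions above Lipschitz graphs through $0$, with a fixed Lipschitz bound.

In $U(t)$ we have $-\Delta(P-\Pi)=\dv((\nabla v+M)w)$. By \eqref{eq:dom}, a subsequence of the functions $r_j^{-2}P(r_jx)$, extended by zero, converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. The limit $P_\infty$ vanishes outside $O$. Let $u=P_\infty-\Pi$, and let $f$ be a weak $L^2_{loc}$ limit of the rescalings of $(\nabla v+M)w$. Then
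\[
-\Delta u=\dv f\text{ in }O,\qquad u=-\Pi\text{ on }\partial O,\qquad N:=\sup_{\rho>0}\rho^{-2-d/2}\|u\|_{L^2(O\cap B_\rho)}<\infty.
\]
By the definition of $\Ec$, for all $\rho>0$ we have
\begin{equation}\label{eq:data}
\begin{gathered}
\int_{O\cap B_\rho}|f|^2\le C\Lambda^2\rho^{d+2},\\
\int_{\partial O\cap B_\rho}u^2\le C\rho\int_{(O\triangle K(t))\cap B_{C\rho}}|\Pi|\le C\Lambda^2\rho^{d+3}.
\end{gathered}
\end{equation}
For the second line, integrate the derivative of $\Pi^2$ along the vertical segment from $\partial K(t)$, where $\Pi=0$, to $\partial O$. It remains to prove that $N\le C\Lambda$.

\step4 Write $x=(x',x_d)$, and let $D=O\cap\{|x'|<2,\ x_d<C_0\}$ with $C_0$ large. This is a Lipschitz domain of controlled character which contains $O\cap B_2$. Solve
\[
-\Delta u_1=\dv f\text{ in }D,\qquad u_1=-\zeta_2\Pi\text{ on }\partial D.
\]
The energy estimate, Dahlberg's theorem and \eqref{eq:data} give $\|u_1\|_{L^2(D)}\le C\Lambda$. The function $u_2=u-u_1$ is harmonic in $O\cap B_1$ and vanishes on $\partial O\cap B_1$. So $|u_2|$, extended by zero, is subharmonic in $B_1$, and $|u_2|\le C(N+\Lambda)$ on $\overline B_{1/2}$. Comparison with $h_{K'}$ gives $|u_2|\le C(N+\Lambda)|x|^{\lambda(K')}$ there. Since $\lambda(K')>2$, there is a fixed small $\sigma$ for which
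\[
\sigma^{-2-d/2}\|u\|_{L^2(O\cap B_\sigma)}\le C\Lambda+\tfrac12N.
\]
Everything used in this step is invariant under replacing $O$, $u$, $f$ by $O/\rho$, $\rho^{-2}u(\rho\,\cdot)$, $\rho^{-1}f(\rho\,\cdot)$. Taking the supremum over $\rho$ gives $N\le C\Lambda+\frac12N$. This proves \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
A corner with $\theta_0\ne\pi$ is singular and has $\lambda_+\le\pi/\theta_0$. So Theorem \ref{thm:obtuse} gives $\theta_0\le\pi/2$. We prove (1) in Steps 1--6 and (2) in Step 7.

Let $K=\{|\arg z|<\pi/4\}$ be tangent to $U$. Fix a good time $\tau>0$ with $\ep(\tau)\le\ep_0$, where $\ep_0$ is a small absolute constant. By Lemma \ref{lem:sign}(1), $X(0,t)=0$ on $[0,\tau]$. We will show that
\begin{equation}\label{eq:goal}
\dot X(a,t)=o(|a|)\qquad\text{at all good times }t\in(0,\tau).
\end{equation}
This gives rigidity on $[0,\tau]$, and by (c) the hypotheses hold again at each such $t$. Finitely many restarts reach any time less than $T$. Rigidity on $[0,T]$ then follows by dominated convergence.

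\step1 Let $D=B(1,\frac1{10})$ and $D'=B(1,\frac15)$, so that $X(rD,t)\subset rD'$ for small $r$. Put
\[
m(r,t)=r^{-4}\int_{U(t)\cap B_r}P,\qquad\Dc_v(r,t)=r^{-2}\int_{rD'}|\nabla v|^2.
\]
Lemma \ref{lem:sign}(2) gives
\begin{equation}\label{eq:m}
\int_0^\tau m(r,t)\,dt\le C.
\end{equation}
For $2\le\lambda\le3$ let $S_\lambda=\{z\ne0:|\arg z|\le\pi/(2\lambda)\}$. We claim that for a.e.\ $t$, if $S_\lambda\cap B_{r_0}\subset U(t)$ and $r\le\rho\le r_0/4$, then
\begin{equation}\label{eq:pot}
\Big(\frac r\rho\Big)^{\lambda-2}\rho^{-4}\int_{\rho D'}P+\int_r^{r_0/4}\Big(\frac r\sigma\Big)^{\lambda-2}\Dc_v(\sigma,t)\frac{d\sigma}\sigma\le Cm(r,t).
\end{equation}
With integrals over $|\alpha|\le\pi/(2\lambda)$, set
\[
u(s)=s^{-\lambda}\int P(se^{i\alpha})\cos\lambda\alpha\,d\alpha,\qquad g(s)=\int|\nabla v|^2(se^{i\alpha})\cos\lambda\alpha\,d\alpha.
\]
Since $-\Delta P=|\nabla v|^2$ and $P\ge0$ on the sides of $S_\lambda$, we have $(s^{2\lambda+1}u')'\le-s^{\lambda+1}g$. If $u'$ were positive somewhere, then $u$ would tend to $-\infty$ as $s\to0$. Hence $u$ is nonincreasing, and
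\[
-s^{2\lambda+1}u'(s)\ge\int_0^s\sigma^{\lambda+1}g\,d\sigma\ge cs^{\lambda+2}\Dc_v(s/2,t).
\]
The monotonicity of $u$ and this inequality bound the two terms on the left of \eqref{eq:pot} by $Cr^{\lambda-2}u(r/2)$. By monotonicity again, this is at most $Cm(r,t)$.

\step2 Given $r_j\to0$, let $X_j(a,t)=X(r_ja,t)/r_j$. For each compactly supported Lipschitz $\phi$, the functions $t\mapsto\int_{U/r_j}\phi\dot X_j$ are bounded in $BV[0,\tau]$, by \eqref{eq:mom} and \eqref{eq:m}. By Helly's theorem, along a subsequence they converge at every $t$ for a countable dense family of $\phi$. At a good time the maps $\dot X_j(\cdot,t)$ are uniformly Lipschitz and vanish at $0$. So, after Lipschitz extension, they converge locally uniformly on $\overline K$ to a map $W(\cdot,t)$. Then $X_j\to Y=a+\int_0^tW$, uniformly in $t$. We may also assume that $m(r_j,t)\,dt$ converges weakly to a finite measure $\mu$ on $[0,\tau]$. We call such a limit a \emph{blow-up}. The field $w=W\circ Y^{-1}$ has holomorphic conjugate in $Y(K,t)$, and $\overline{W(a,0)}=b_0a$.

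Let $a_0\in\partial K\setminus\{0\}$ have outer normal $n$. Let $s<t$ be good times, put $\ep=\ep(t)$, and let
\[
\phi(a)=\big(\delta+n\cdot(a-a_0)-\ep|a-a_0|\big)_+.
\]
For large $j$ this function vanishes on the part of $U/r_j$ where $2\delta/\ep\le|a-a_0|\le3\delta/\ep$. So we may cut it off there and use it in \eqref{eq:mom}. Where $\phi>0$ we have $|(\nabla X_j)^{-T}\nabla\phi-n|\le3\ep$. Since $p\ge0$, we obtain
\begin{equation}\label{eq:tent}
\int_K\phi\,\big(W(t)-W(s)\big)\in\mathcal C,\qquad\text{and as $\delta\to0$,}\qquad W(a_0,t)-W(a_0,s)\in\mathcal C.
\end{equation}
Here $\mathcal C$ is the closed convex cone generated by $B(n,3\ep(t))$. In particular $n\cdot W(a_0,t)$ is nondecreasing in $t$. So every blow-up satisfies, with $\nu=|b_0|$,
\begin{equation}\label{eq:out}
n\cdot Y(a_0,t)\ge-\nu t|a_0|\qquad\text{for }a_0\in\partial K\setminus\{0\},\ t\le\tau.
\end{equation}

\step3 Suppose that \eqref{eq:out} holds for every blow-up, with some $\nu\ge0$. Let $C_1$ be a large absolute constant, let $\eta>0$, and put $\lambda(t)=\min(3,\,2+C_1\nu t+\eta)$. We claim that $S_{\lambda(t)}\cap B_{r_0}\subset U(t)$ for some $r_0>0$ and all $t\le\tau$.

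The inclusion for $S_3$ follows from (b). If the claim fails, then by connectedness there are $a_j\in\Gamma$ tending to $0$, and times $t_j\to t$, with $\lambda(t_j)<3$ and $X(a_j,t_j)\in S_{\lambda(t_j)}$. A blow-up with $r_j=|a_j|$ gives a unit vector $a_0\in\partial K$ with $Y(a_0,t)\in S_{2+C_1\nu t+\eta}$. Then $n\cdot Y(a_0,t)\le-c(C_1\nu t+\eta)$ with an absolute $c>0$, which contradicts \eqref{eq:out}.

We can therefore pass to the limit in \eqref{eq:pot}, and then let $\eta\to0$. By Fatou's lemma and \eqref{eq:m}, every blow-up satisfies
\begin{equation}\label{eq:lim1}
\int_0^\tau\!\!\int_r^\infty\Big(\frac r\rho\Big)^{C_1\nu t}\Dc_w(\rho,t)\,\frac{d\rho}\rho\,dt\le C\qquad\text{for all }r>0.
\end{equation}
For real $\psi\in C_c^\infty(D)$ put $J_\psi(\rho,t)=\rho^{-3}\int\psi(a/\rho)W(a,t)\,da$. By \eqref{eq:mom} and \eqref{eq:pot}, for good times $s<t$ and $0<r\le\rho$,
\begin{equation}\label{eq:lim2}
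|J_\psi(\rho,t)-J_\psi(\rho,s)|\le C_\psi\Big(\frac\rho r\Big)^{C_1\nu t}\limsup_{j\to\infty}\int_s^tm(rr_j,t')\,dt'.
\end{equation}

\step4 We now improve $\nu$ from $|b_0|$ to $0$. Fix a blow-up. At a good time the function $f=\bar w/z$ is holomorphic and bounded in $Y(K,t)$. On the boundary, \eqref{eq:tent} gives
\[
|W(a_0,t)-W(a_0,0)|\le2n\cdot\big(W(a_0,\tau)-W(a_0,0)\big)\le C|a_0|.
\]
On both sides of $K$ the number $\bar n/a_0$ is real and negative, and $Y(a_0,t)/a_0=1+O(\ep(t))$. Using \eqref{eq:tent} again, we find that on $\partial Y(K,t)\setminus\{0\}$
\[
|f|\le C,\qquad|\Imag(f-b_0)|\le C\ep(t),\qquad\Real(f-b_0)\le C\ep(t).
\]
By the Phragm\'en--Lindel\"of principle these bounds hold inside as well. By Montel's theorem there are good times $t_l\downarrow0$ along which $f$ converges in $K$. The limit has constant imaginary part. So it is a constant $b_1$, and $b_0-b_1$ is real and nonnegative. Thus $\overline{W(a,t_l)}\to b_1a$ in $K$, and $|W(a,t_l)|\le C|a|$.

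Suppose that $b_1\ne0$. Choose $\psi$ with $\int\psi=0$ and $\int\psi\bar a\,da\ne0$. Use \eqref{eq:lim2} with $r=1$ and $s=t_l$, and let $l\to\infty$. This gives
\[
\Big|J_\psi(\rho,t)-\bar b_1\int\psi\bar a\,da\Big|\le C\mu\big((0,t]\big)\qquad\text{for }1\le\rho\le e^{1/t}.
\]
The right side tends to zero with $t$. By the Poincar\'e inequality $|J_\psi|^2\le C\Dc_w$. So for small good $t$ we have $\Dc_w(\rho,t)\ge c$ in this range of $\rho$. The inner integral in \eqref{eq:lim1}, with $r=1$, is then at least $c/t$. This is not integrable, a contradiction.

Hence $b_1=0$, and $b_0$ is real and nonnegative. Letting $s=t_l\to0$ in the first part of \eqref{eq:tent}, and then $\delta\to0$, we get $n\cdot W(a_0,t)\ge0$. So every blow-up satisfies \eqref{eq:out}, and therefore \eqref{eq:lim1} and \eqref{eq:lim2}, with $\nu=0$.

\step5 Letting $r\to0$ in \eqref{eq:lim1}, we see that $\int_0^\infty\Dc_w(\rho,t)\,d\rho/\rho<\infty$ at almost every good time. At such a time $W(a,t)=o(|a|)$. Indeed, any limit of $\bar w(\rho z)/\rho$ as $\rho\to0$ is holomorphic on a bi-Lipschitz image of $K$, is continuous up to the vertex and vanishes there, and has zero derivative on $D'$. So it is identically zero.

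For two such times $s<t$, Lemma \ref{lem:sign}(2) gives
\[
\limsup_{j\to\infty}\int_s^tm(rr_j,t')\,dt'\le C\sup_{a\in K\cap B_{2r}}\frac{|W(a,t)-W(a,s)|}{|a|}\longrightarrow0\qquad\text{as }r\to0.
\]
By \eqref{eq:lim2} with $\nu=0$, the function $J_\psi(1,\cdot)$ is constant on the good times of $[s,t]$, and hence on those of $(0,\tau)$. The constant is zero by Step 4. As $\psi$ is arbitrary, $W=0$ on $D$, and so $W=0$ on $K$ by analyticity. This holds for every blow-up, which proves \eqref{eq:goal}.

\step6 Suppose now that the sides are $C^{1,\beta}$ and that $v_0=O(|a|^{1+\beta})$. The argument for \eqref{eq:tent} applies directly at each $a_0\in\Gamma\setminus\{0\}$ near $0$, with the normal to $\Gamma$ in place of $n$. That normal is close to the normal $n$ of the corresponding side of $K$. Hence $n\cdot(\dot X(a_0,t)-v_0(a_0))\ge0$, and $n\cdot X(a_0,t)\ge-C|a_0|^{1+\beta}$ for $t\le\tau$.

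Let $h=\Real(z^2+C_2z^{2+\beta})$, and note that $\cos((2+\beta)\pi/4)<0$. If $C_2$ is large and $r_0$ is small, then $h<0$ at all nonzero points of $\overline K\cap\overline B_{r_0}$ which lie on $\partial K$ or on $\partial U(t)$. Let $O$ be the component of $\{h>0\}\cap K\cap B_{r_0}$ which contains $(0,r_0)$. Then $\overline O\setminus\{0\}\subset U(t)$, and the minimum principle gives $P\ge c(t)h$ on $O$. So $\liminf_{r\to0}m(r,t)>0$ for a.e.\ $t\le\tau$. But \eqref{eq:goal} and Lemma \ref{lem:sign}(2) give $\int_0^tm(r,t')\,dt'\to0$ for good $t<\tau$. This contradicts Fatou's lemma, and (1) is proved.

\step7 Let $\theta_0<\pi/2$. If $b_0=0$, then (2) is contained in Theorem \ref{thm:rigid}. So let $b_0\ne0$. In complex notation the affine flow is
\[
\overline V=bz,\qquad\Pi=\frac{|b|^2}{2\cos\theta}\Big(\Real\big(z^2e^{-i(\alpha_++\alpha_-)}\big)-|z|^2\cos\theta\Big),
\]
and \eqref{eq:affine} becomes \eqref{eq:ode}. Theorem \ref{thm:affine} and (c) give the stated description for $t<T_*$. In particular $L(t)\ge|b(t)|$.

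Put $\hat b=be^{i(\alpha_++\alpha_-)}$. From \eqref{eq:ode} we get $\dot\theta=-2\sin\theta\,\Real\hat b$, and we find that $k_1=|b|^2\cot\theta$ and $k_2=\Imag\hat b/\sin\theta$ are constant. Thus
\[
\dot\theta^2=4\sin^2\theta\,(k_1\tan\theta-k_2^2\sin^2\theta).
\]
If $T_*<\infty$, then $\theta$ cannot stay away from $\pi/2$, for otherwise $b$ would be bounded and the solution would continue. The last equation then gives $\pi/2-\theta\asymp(T_*-t)^{2/3}$, and so $|b|\asymp(T_*-t)^{-1/3}$. If $b_0<0$, then $k_2=0$ and $\dot\theta>0$, and $\theta$ reaches $\pi/2$ in finite time.

Suppose finally that $T>T_*$. Choose good times $s<T_*<t$ with $\ep(s,t)\le\ep_0$, and restart at $s$. The corner at time $s$ is acute, so by Lemma \ref{lem:sign}(1) the tip stays at $0$ up to time $t$. Lemma \ref{lem:sign}(2) then gives $\int_s^t\int_{U\cap B_r}p\le Cr^4$. Use \eqref{eq:mom} with $\phi=\psi(a/r)$, where $\psi$ is supported in the tangent cone, and let $r\to0$. We get
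\[
\Big|\int\psi(a)\big(\dot A(t')-\dot A(s)\big)a\,da\Big|\le C_\psi\qquad\text{for all good }t'\in(s,T_*).
\]
Hence $\dot A$ is bounded on $(s,T_*)$. Since $\det A=1$, so is $b$. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\head{1. Known solutions}

For the solutions of \cite{Wu19}, the functions $\nabla v$ and $\nabla P$ are bounded \cite{Ag20}. As long as the interface is chord-arc, they are therefore water waves in the sense of Definition \ref{def:sol}. The same is true of the solutions of \cite{CEG2}. By Theorem \ref{thm:plane}, the different behavior of the acute corners in these two families is decided by the single number $b_0$.

If an acute crest of angle $\theta$ starts from rest, then in the falling frame $[\dot X(t)]_r=O(r^\gamma)$ holds for every $\gamma<\pi/\theta-1$. For small $t>0$ it fails for every $\gamma>\pi/\theta-1$.

\head{2. Vorticity and higher dimensions}

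Let $X'$ be a planar solution with a rigid acute crest, and let $\psi$ be any Lipschitz function with $\psi(0)=0$. Then
\[
X(a',a_3,t)=\big(X'(a',t),\ a_3+t\psi(a')\big)
\]
is a Lipschitz solution in $\R^3$ with an edge, and its vorticity is merely bounded. It is rigid at $0$ exactly when $\psi(a')=o(|a'|)$. The flows \eqref{eq:affine} give conical crests in every dimension. A circular cone in $\R^3$ is acute when its vertex angle is less than $2\arctan\sqrt2\approx109.47^\circ$, which is the critical angle of \cite{LH83}.

The shear flow $X=a+t\psi(a_2)e_1$, $p=0$, is a Lipschitz solution for every open set $U$. So Theorem \ref{thm:obtuse} does not extend to all Lipschitz solutions. The extreme Stokes wave shows that it also fails for irrotational flows whose velocity is only H\"older continuous.

\head{3. A rigid right angle}

For $z$ in the lower half plane, $\omega=z/(z-i)$ lies in the disc $|\omega-\frac12|<\frac12$. Define $\Psi$, up to a constant, by
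\[
\frac1{\Psi'}=f=\frac{\omega^{1/2}\,e^{3(1-\omega)/4}}{1-\frac14\log\omega}.
\]
Then $|\arg\Psi'|\le3\pi/8$, and $\Psi'=1+O(z^{-2})$ at infinity. So, for a suitable constant, $\Psi$ maps conformally onto the region below a Lipschitz graph which is asymptotic to the real axis. Since $\arg\Psi'\to\mp\pi/4$ as $z\to0^\pm$, the graph has a crest of angle $\pi/2$.

The function $f$ is bounded. Near $0$, both $f'$ and $f(ff')'$ are $O(|z|^{-1/2}/\log(1/|z|))$, so they are bounded in $L^2$ on horizontal lines. By \cite[\S5]{Ag20}, these three bounds together with zero initial velocity make Wu's energy finite. Hence \cite{Wu19} provides a solution with chord-arc interface for a short time. Thus the case $\theta_0=\pi/2$ of Theorem \ref{thm:plane} occurs, and the nonexistence statement there becomes false if the $C^{1,\beta}$ arcs are replaced by $C^1$ arcs.

\begin{thebibliography}{99}

\bibitem{Agm82} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

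\bibitem{Ag20} S. Agrawal, \emph{Rigidity of singularities of 2D gravity water waves}, J. Differential Equations \textbf{268} (2020), 1220--1249; arXiv:1807.05458.

\bibitem{Ag23} S. Agrawal, \emph{Uniform in gravity estimates for 2D water waves}, arXiv:2301.04599.

\bibitem{AFT82} C. J. Amick, L. E. Fraenkel and J. F. Toland, \emph{On the Stokes conjecture for the wave of extreme form}, Acta Math. \textbf{148} (1982), 193--214.

\bibitem{CEG1} D. C\'ordoba, A. Enciso and N. Grubic, \emph{Local wellposedness for the free boundary incompressible Euler equations with interfaces that exhibit cusps and corners of nonconstant angle}, arXiv:2107.09751.

\bibitem{CEG2} D. C\'ordoba, A. Enciso and N. Grubic, \emph{Finite-time singularity formation for angled-crested water waves}, arXiv:2303.00027.

\bibitem{Da79} B. E. J. Dahlberg, \emph{On the Poisson integral for Lipschitz and $C^1$-domains}, Studia Math. \textbf{66} (1979), 13--24.

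\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.

\bibitem{KW18} R. H. Kinsey and S. Wu, \emph{A priori estimates for two-dimensional water waves with angled crests}, Camb. J. Math. \textbf{6} (2018), 93--181.

\bibitem{LH72} M. S. Longuet-Higgins, \emph{A class of exact, time-dependent, free-surface flows}, J. Fluid Mech. \textbf{55} (1972), 529--543.

\bibitem{LH83} M. S. Longuet-Higgins, \emph{Bubbles, breaking waves and hyperbolic jets at a free surface}, J. Fluid Mech. \textbf{127} (1983), 103--121.

\bibitem{Wu97} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. \textbf{130} (1997), 39--72.

\bibitem{Wu99} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. \textbf{12} (1999), 445--495.

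\bibitem{Wu19} S. Wu, \emph{Wellposedness of the 2D full water wave equation in a regime that allows for non-$C^1$ interfaces}, Invent. Math. \textbf{217} (2019), 241--375.

\end{thebibliography}

\end{document}
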